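\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[A short proof of spectral gap rigidity]{A short proof of spectral gap rigidity for crossed products by bi-exact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a bi-exact discrete group $\Gamma$ act on an amenable $\sigma$-finite von Neumann algebra $B$, and put $M=B\rtimes\Gamma$. Houdayer and Isono proved that if $N\subset pMp$ is with expectation and has no amenable direct summand, then $N'\cap pM^\omega p$ lies in $B^\omega\rtimes\Gamma$ and its finite subalgebras with expectation intertwine into $B^\omega$. We give a short proof of this theorem in its full generality. The Cauchy--Schwarz inequality and an average over a partition of unity replace condition (AO), weak exactness and the passage to the bidual. We also deduce, by comparing Fourier coefficients, their theorem that strongly ergodic free nonsingular actions of bi-exact groups give full factors.
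\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A factor with separable predual is \emph{full} \cite{Co74} when it has no nontrivial centralizing sequence. For a crossed product $M=B\rtimes\Gamma$, the study of such sequences has two parts. One first shows that they come from $B$, and one then excludes those that do by a dynamical assumption. The first part is delicate when the action preserves no trace. Houdayer and Isono \cite{HI15b} carried it out for Ozawa's class of \emph{bi-exact} groups \cite{Oz03,Oz04}, which contains all word-hyperbolic groups. Our purpose is to give a short proof of their main theorem.

\begin{letterthm}[{\cite[Theorem A]{HI15b}}]\label{thmA}
Consider an action of a bi-exact discrete group $\Gamma$ on an amenable $\sigma$-finite von Neumann algebra $B$, and put $M=B\rtimes\Gamma$. Fix a nonprincipal ultrafilter $\omega$ on $\N$, a nonzero projection $p\in M$ and a von Neumann subalgebra $N\subset pMp$ with expectation. If $N$ has no nonzero amenable direct summand, then:
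\begin{itemize}
\item[(i)] $N'\cap pM^\omega p\subset p(B^\omega\rtimes\Gamma)p$;
\item[(ii)] every finite von Neumann subalgebra $A\subset N'\cap pM^\omega p$ with expectation satisfies $A\preceq_{B^\omega\rtimes\Gamma}B^\omega$.
\end{itemize}
\end{letterthm}

The group need not be countable, and $B$ need not have separable predual or an invariant state. The principal application of Theorem \ref{thmA} is the following fullness theorem, which led in \cite{HI15b} to the first full group measure space factors of type ${\rm III}$.

\begin{letterthm}[{\cite[Theorem C]{HI15b}}]\label{thmB}
If a countable bi-exact group $\Gamma$ acts on a standard probability space $(X,\mu)$ in a nonsingular, essentially free and strongly ergodic way, then $\rL^\infty(X)\rtimes\Gamma$ is a full factor.
\end{letterthm}

The original proof of Theorem \ref{thmA} follows Ozawa's $\rC^*$-algebraic method. A sequence $(y_n)_n$ that asymptotically commutes with $N$ defines a completely positive (cp) map $\Psi(T)=\lim_{n\to\omega}y_n^*Ty_n$. Bi-exactness gives information about $\Psi$ on the reduced $\rC^*$-crossed product, which may meet $N$ trivially. The difficulty is therefore to pass to $M$. In \cite{HI15b}, this takes a relative form of condition (AO), which relies on semidiscreteness of $B$, the theory of weak exactness from \cite{Is12}, and an extension lemma that uses a Stinespring dilation and the bidual. The scheme is run once for (i) and again, on another Hilbert space, for (ii).

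We keep the map $\Psi$, but let it act on the amenable algebra $Q=B\ovt\B(\ell^2(\Gamma))$, in which $M$ is the fixed point algebra of an action of $\Gamma$. We assume that the Fourier coefficients of $y_n$ tend to zero and proceed in two steps.
\begin{itemize}
\item If $f\in\ell^\infty(\Gamma)$ is left invariant modulo $c_0(\Gamma)$, then $\Psi(xf)=\Psi(fx)$ for all finite sums $x=\sum_g b_g\lambda_g$. By Cauchy--Schwarz, both sides are normal in $x$. The identity thus holds on $M$, and $\Psi(f)$ commutes with $N$. This is the entire passage from the dense subalgebra to $M$.
\item We now have an equivariant map from the functions on an amenable $\Gamma$-space into $N'\cap pQp$. We extend its product with the inclusion of $N$ by Arveson's theorem, and average the extension with a partition of unity. Unless $\Psi=0$, this gives a conditional expectation from a corner of $Q$ onto a direct summand of $N$.
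\end{itemize}
The outcome is a single vanishing statement, Theorem \ref{vanishing}, which yields both (i) and (ii). Amenability of $B$ is used only in the form of injectivity. Takesaki's theorem on conditional expectations and the type ${\rm III}$ version of Popa's intertwining criterion serve, as in \cite{HI15b}, to translate the statement into this setting.

Both steps have antecedents. The closest is the proof of solidity of $\rL(\Gamma)$ by Boutonnet and Carderi \cite[Section 3]{BC14}, who realize amenable subalgebras of $\rL(\Gamma)$ as centralizers of states on the crossed product of an amenable action. The idea of making $N$ centralize the boundary comes from their work, which is in the tracial setting. That commutation relations can be checked on generators, once one tests against suitably normal functionals, is a basic principle of \cite{DKEP22,DP23}. Averaging cp maps over an amenable action goes back to Anantharaman-Delaroche \cite{AD87}; see also \cite[Section 7]{BEW19}. Our contribution is to combine these ideas so that no $\rC^*$-crossed product and no approximation of the elements of $N$ is needed after the first step.

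There are other approaches to related statements. Ding and Peterson \cite{DP23} obtain $\omega$-solidity from their theory of biexact von Neumann algebras, and Isono \cite{Is25} uses that theory to prove relative solidity of $B\rtimes\Gamma$. Kumar and Wirth \cite{KW26} use derivations to treat groups with a proper cocycle into a tempered representation. Ozawa \cite{Oz16} gave a short proof of Theorem \ref{thmB} for a larger class of groups. His argument does not address Theorem \ref{thmA}, and it depends, like the original one, on the construction of special central sequences in \cite[Lemma 5.1]{HI15b}. We replace that construction by the few lines of Lemma \ref{free}.

\tableofcontents

\section{Preliminaries}\label{preliminaries}

A subalgebra $A\subset 1_AM1_A$ is \emph{with expectation} if it is the range of a faithful normal conditional expectation defined on $1_AM1_A$. A von Neumann algebra $R\subset\B(H)$ is \emph{amenable}, or injective, if it is the range of a conditional expectation defined on $\B(H)$, not necessarily normal. This property passes to corners, to ranges of conditional expectations and to $R\ovt\B(\ell^2(I))$. By Arveson's theorem, a cp map from a unital $\rC^*$-subalgebra into an amenable von Neumann algebra has a cp extension to the ambient $\rC^*$-algebra. Unless stated otherwise, limits of operators are $\sigma$-weak and limits of maps are pointwise.

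\subsection*{Crossed product von Neumann algebras}

Let $\sigma$ be an action of a discrete group $\Gamma$ on a $\sigma$-finite von Neumann algebra $B$. Put
$$Q=B\ovt\B(\ell^2(\Gamma)),$$
and write $T_{g,h}\in B$ for the matrix entries of $T\in Q$. We identify $\ell^\infty(\Gamma)$ with $1\otimes\ell^\infty(\Gamma)\subset Q$ and denote by $P_g$ the indicator function of $\{g\}$. The crossed product $M=B\rtimes\Gamma$ is generated inside $Q$ by the left translations $\lambda_s$ and by the copy of $B$ in which $b$ is the diagonal matrix $(\sigma_{g^{-1}}(b))_{g}$. This copy of $B$ commutes with $\ell^\infty(\Gamma)$. The canonical expectation $\rE_B:M\to B$ satisfies
$$x_{g,h}=\rE_B(\lambda_g^*x\lambda_h)\qquad(x\in M,\ g,h\in\Gamma).$$

Let $\rho$ be the right regular representation and put $\beta_s=\sigma_s\otimes\Ad(\rho_s)$. This is an action of $\Gamma$ on $Q$ which restricts to right translation on $\ell^\infty(\Gamma)$. The commutation theorem for crossed products \cite[Corollary X.1.22]{Ta03} identifies its fixed point algebra:
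\begin{equation}\label{fixed}
Q^\beta=M.
\end{equation}

\subsection*{Ultraproduct von Neumann algebras}

Fix a nonprincipal ultrafilter $\omega$ on $\N$. Let $\mathcal I_\omega$ be the algebra of bounded sequences in $M$ that tend to zero $\ast$-strongly along $\omega$. The Ocneanu ultrapower $M^\omega$ is the quotient by $\mathcal I_\omega$ of the algebra of bounded sequences that multiply $\mathcal I_\omega$ into itself on both sides \cite{Oc85,AH12}. It is a von Neumann algebra containing $M$ and $B^\omega$, and there are faithful normal conditional expectations onto them given by
$$\rE_\omega((y_n)^\omega)=\lim_{n\to\omega}y_n,\qquad \rE_{B^\omega}((y_n)^\omega)=(\rE_B(y_n))^\omega.$$
For $Y\in M^\omega$ and $g,h\in\Gamma$, we write
$$Y_{g,h}=\rE_{B^\omega}(\lambda_g^*Y\lambda_h)\in B^\omega.$$
The unitaries $\lambda_g$ normalize $B^\omega$, and $\rE_{B^\omega}(\lambda_g)=0$ for $g\neq e$. Hence $B^\omega\vee M=B^\omega\rtimes\Gamma$, with canonical expectation the restriction of $\rE_{B^\omega}$.

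Takesaki's theorem \cite[Theorem IX.4.2]{Ta03} says that, given a faithful normal state, a unital von Neumann subalgebra admits a state-preserving conditional expectation exactly when it is invariant under the modular group. The expectation is then unique, faithful and normal. We record two standard consequences.
\begin{itemize}
\item[(a)] There is a conditional expectation $\rE:M^\omega\to B^\omega\rtimes\Gamma$ with $\rE_{B^\omega}\circ\rE=\rE_{B^\omega}$. Indeed, take a faithful normal state $\varphi=\varphi\circ\rE_B$ on $M$. Both $\rE_\omega$ and $\rE_{B^\omega}$ preserve $\varphi\circ\rE_\omega$, so its modular group leaves $M$, $B^\omega$ and $B^\omega\vee M$ invariant. The stated relation follows from uniqueness.
\item[(b)] If $N\subset pMp$ is with expectation, so is $N'\cap pM^\omega p\subset pM^\omega p$. Indeed, $N$ is with expectation in $pM^\omega p$, and a modular group that leaves $N$ invariant leaves its relative commutant invariant.
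\end{itemize}

\subsection*{Strongly ergodic actions and full factors}

An ergodic nonsingular action of a countable group $\Gamma$ on $(X,\mu)$ is \emph{strongly ergodic} if $\mu(C_n)(1-\mu(C_n))\to0$ whenever $\mu(sC_n\triangle C_n)\to0$ for all $s\in\Gamma$. In that case the only $\Gamma$-invariant elements of $\rL^\infty(X)^\omega$ are the scalars. To see this, represent an invariant projection by indicator functions and pass to a subsequence.

Suppose in addition that the action is essentially free and that $(X,\mu)$ is standard and nonatomic. It is classical that $\rL^\infty(X)\rtimes\Gamma$ is then nonamenable. Otherwise, by \cite{Zi77,CFW81}, the orbit equivalence relation would be an increasing union of finite subrelations $\mathcal R_n$. Any $\mathcal R_n$-invariant sets $C_n$ of measure $1/2$ would contradict strong ergodicity.

The asymptotic centralizer $M_\omega$ of a factor $M$ is contained in $M'\cap M^\omega$. So a factor with separable predual is full as soon as $M'\cap M^\omega=\C1$.

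\subsection*{Popa's intertwining-by-bimodules}

Let $\mathcal M$ be a $\sigma$-finite von Neumann algebra, and let $A\subset q\mathcal Mq$ and $\mathcal B\subset\mathcal M$ be with expectation. The notation $A\preceq_{\mathcal M}\mathcal B$ means that there are projections $r\in A$ and $r'\in\mathcal B$, a unital normal $\ast$-homomorphism $\pi:rAr\to r'\mathcal Br'$ whose range is with expectation, and a nonzero partial isometry $v\in r\mathcal Mr'$ with $av=v\pi(a)$ for all $a\in rAr$. We need one direction of Popa's criterion \cite{Po03}, in the following general form.

\begin{thm}[{\cite[Theorem 4.3]{HI15a}}]\label{intertwining}
If $A$ is finite and $A\not\preceq_{\mathcal M}\mathcal B$, then there is a net of unitaries $(u_i)_{i\in I}$ in $A$ such that $\rE_{\mathcal B}(b^*u_ia)\to0$ $\sigma$-strongly for all $a,b\in q\mathcal M$.
\end{thm}

\section{Bi-exactness and equivariant completely positive maps}

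\subsection*{Bi-exactness for discrete groups}

Let $K$ be a compact $\Gamma$-space and $\alpha$ the corresponding action on $\rC(K)$. The action is \emph{amenable} if, for every finite $F\subset\Gamma$ and every $\varepsilon>0$, there is a finitely supported family $(m_t)_{t\in\Gamma}$ in $\rC(K)_+$ such that
\begin{equation}\label{partition}
\sum_{t}m_t=1\qquad\text{and}\qquad\sum_{t}|\alpha_s(m_t)-m_{st}|\leq\varepsilon\quad\text{for all }s\in F.
\end{equation}
See \cite[Section 4.3]{BO08}. We use the same definition of bi-exactness as \cite{HI15b}, with left and right exchanged by means of $g\mapsto g^{-1}$.

\begin{df}[{\cite[Proposition 15.2.3]{BO08}}]\label{biexact}
The group $\Gamma$ is \emph{bi-exact} if there is a unital $\rC^*$-algebra $D$ with $c_0(\Gamma)\subset D\subset\ell^\infty(\Gamma)$, invariant under left and right translations, such that:
\begin{itemize}
\item[(i)] $f-\lambda_s^*f\lambda_s\in c_0(\Gamma)$ for all $f\in D$ and $s\in\Gamma$;
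\item[(ii)] right translation induces an amenable action on $\rC(K):=D/c_0(\Gamma)$.
\end{itemize}
\end{df}

\subsection*{A commutation relation}

Let $\Gamma$ be bi-exact, with $D$ as above, and keep the notation $M\subset Q$ of Section \ref{preliminaries}.

\begin{lem}\label{commutation}
Let $\Psi:Q\to Q$ be a cp map that vanishes on $c_0(\Gamma)$ and whose restriction to $M$ is normal. Then $\Psi(xf)=\Psi(fx)$ for all $x\in M$ and $f\in D$.
\end{lem}

\begin{proof}
Fix a normal state $\chi$ on $Q$ and put $\psi=\chi\circ\Psi$. The Cauchy--Schwarz inequality reads
\begin{equation}\label{CS}
|\psi(TS)|^2\leq\psi(TT^*)\,\psi(S^*S)\qquad(S,T\in Q).
\end{equation}
In particular, $\psi(Tk)=0$ for $T\in Q$ and $k\in c_0(\Gamma)$. If $x=b\lambda_s$ with $b\in B$ and $s\in\Gamma$, then $f$ commutes with $b$, so
$$xf-fx=x\,(f-\lambda_s^*f\lambda_s)\in Q\cdot c_0(\Gamma).$$
Thus $\psi(xf)=\psi(fx)$ for all $x$ in a $\sigma$-weakly dense subspace of $M$.

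Since $\psi|_M$ is normal, \eqref{CS} shows that the functional $x\mapsto\psi(fx)$ is $\sigma$-strongly continuous on $M$, hence normal. The same applies to $f^*$, so $x\mapsto\psi(xf)=\overline{\psi(f^*x^*)}$ is normal too. The two functionals therefore agree on $M$. As $\chi$ was arbitrary, the lemma follows.
\end{proof}

\subsection*{Averaging over an amenable action}

The next lemma involves neither crossed products nor bi-exactness.

\begin{lem}\label{averaging}
Let $\beta$ be an action of $\Gamma$ on an amenable von Neumann algebra $R$, and let $N\subset R^\beta$ be a unital von Neumann subalgebra with expectation $\rE_N:R^\beta\to N$. Suppose that there are an amenable compact $\Gamma$-space $K$ and a nonzero positive equivariant map $\kappa:\rC(K)\to N'\cap R$. Then $N$ has a nonzero amenable direct summand.
\end{lem}

\begin{proof}
Since $\rC(K)$ is abelian, $\kappa$ is cp. Its range commutes with $N$, so $x\otimes f\mapsto x\kappa(f)$ defines a cp map on $N\otimes_{\max}\rC(K)=\rC(K,N)$; see \cite[Theorem 3.5.3]{BO08}. As $R$ is amenable, this map has a cp extension $\theta:\rC(K,R)\to R$. For $t\in\Gamma$, put $\theta_t=\beta_t\circ\theta\circ(\id\otimes\alpha_t^{-1})$. For $x\in N$, $T\in R$ and $f\in\rC(K)$, we have
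\begin{equation}\label{theta}
\theta_t(x\otimes f)=x\kappa(f)\qquad\text{and}\qquad\beta_s(\theta_t(T\otimes f))=\theta_{st}(T\otimes\alpha_s(f)).
\end{equation}

Given $F$ and $\varepsilon$, choose $(m_t)_t$ as in \eqref{partition} and define a cp map $R\to R$ by
$$\Theta_{F,\varepsilon}(T)=\sum_t\theta_t(T\otimes m_t).$$
By \eqref{theta}, $\Theta_{F,\varepsilon}(x)=x\kappa(1)$ for $x\in N$. In particular, these maps all have norm $\|\kappa(1)\|$. Let $s\in F$, put $h_t=\alpha_s(m_t)-m_{st}$, and let $T\in R$ be a self-adjoint contraction. Since $\pm T\otimes h_t\leq1\otimes|h_t|$, we get
\begin{align*}
\pm\bigl(\beta_s(\Theta_{F,\varepsilon}(T))-\Theta_{F,\varepsilon}(T)\bigr)
&=\pm\sum_t\theta_{st}(T\otimes h_t)\\
&\leq\sum_t\kappa(|h_t|)\leq\varepsilon\,\kappa(1).
\end{align*}
Consequently, any cluster point of the net $(\Theta_{F,\varepsilon})$, as $F$ increases to $\Gamma$ and $\varepsilon\to0$, is a cp map
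$$\Theta:R\to R^\beta\quad\text{with}\quad\Theta(x)=x\kappa(1)\quad\text{for all }x\in N.$$

The element $\kappa(1)$ is positive, nonzero and lies in $N'\cap R^\beta$. Hence $c=\rE_N(\kappa(1))$ is a nonzero positive central element of $N$. Let $z\neq0$ be its spectral projection for the interval $[\|c\|/2,\|c\|]$, and let $d$ be the inverse of $cz$ in $Nz$. Then $T\mapsto d\,\rE_N(\Theta(T))$ is a cp map from $zRz$ to $Nz$ that fixes $Nz$ pointwise. Since $zRz$ is amenable, so is $Nz$.
\end{proof}

\subsection*{A vanishing theorem}

We now combine the two lemmas. Equivariance refers to the action $\beta$ on $Q$, which preserves $pQp$ because $p\in M$.

\begin{thm}\label{vanishing}
Let $\Gamma$, $B$, $M$, $p$ and $N$ satisfy the hypotheses of Theorem \ref{thmA}, so that $N$ has no nonzero amenable direct summand. Let $\Psi:Q\to pQp$ be an equivariant $N$-bimodular cp map whose restriction to $M$ is normal. If $\Psi(P_g)=0$ for all $g\in\Gamma$, then $\Psi=0$.
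\end{thm}

\begin{proof}
The map $\Psi$ vanishes on $c_0(\Gamma)$, the closed linear span of the $P_g$. This settles the case of a finite group. If $\Gamma$ is infinite, $\Psi|_D$ induces a positive equivariant map $\kappa$ on $\rC(K)=D/c_0(\Gamma)$. For $x\in N$ and $f\in D$, Lemma \ref{commutation} gives
$$x\Psi(f)=\Psi(xf)=\Psi(fx)=\Psi(f)x.$$
So $\kappa$ takes its values in $N'\cap pQp$. The algebra $R=pQp$ is amenable, and $R^\beta=pMp$ by \eqref{fixed}. Lemma \ref{averaging} forces $\kappa=0$. Thus $\Psi(1)=0$, and $\Psi=0$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

We keep the hypotheses of Theorem \ref{thmA}. We first attach a cp map on $Q$ to each element of the relative commutant.

\begin{lem}\label{maps}
For every $Y\in N'\cap pM^\omega p$, there is an equivariant $N$-bimodular cp map $\Psi_Y:Q\to pQp$ such that, for all $x\in M$ and $g,h\in\Gamma$,
\begin{equation}\label{formulas}
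\Psi_Y(x)=\rE_\omega(Y^*xY)\qquad\text{and}\qquad\Psi_Y(P_g)_{h,h}=\rE_\omega\bigl((Y_{g,h})^*Y_{g,h}\bigr).
\end{equation}
\end{lem}

\begin{proof}
Write $Y=(y_n)^\omega$ with $y_n\in pMp$, and put $\Psi_Y(T)=\lim_{n\to\omega}y_n^*Ty_n$. This map is cp, and it is equivariant because $\beta$ fixes each $y_n$. If $x\in N$, then $xy_n-y_nx\to0$ strongly along $\omega$, so
$$\Psi_Y(Tx)-\Psi_Y(T)x=\lim_{n\to\omega}y_n^*T(xy_n-y_nx)=0.$$
Taking adjoints, we see that $\Psi_Y$ is $N$-bimodular. The first formula in \eqref{formulas} is the definition of $\rE_\omega$. The second holds because $(y^*P_gy)_{h,h}=(y_{g,h})^*y_{g,h}$ for $y\in M$, and $Y_{g,h}$ is represented by the sequence $((y_n)_{g,h})_n$.
\end{proof}

Note that a positive element of $Q$ whose diagonal entries all vanish is zero.

\begin{proof}[Proof of Theorem \ref{thmA}]
(i) Let $Y\in N'\cap pM^\omega p$ and put $Z=Y-\rE(Y)$, where $\rE:M^\omega\to B^\omega\rtimes\Gamma$ is the expectation in (a) of Section \ref{preliminaries}. Since $\rE$ is $M$-bimodular and $\rE_{B^\omega}\circ\rE=\rE_{B^\omega}$, we have $Z\in N'\cap pM^\omega p$ and $Z_{g,h}=0$ for all $g,h$. By \eqref{formulas}, $\Psi_Z$ is normal on $M$ and $\Psi_Z(P_g)=0$ for all $g$. Theorem \ref{vanishing} gives
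$$\rE_\omega(Z^*Z)=\Psi_Z(1)=0.$$
Hence $Y=\rE(Y)\in p(B^\omega\rtimes\Gamma)p$.

(ii) Let $q\neq0$ be the unit of $A$. By (b) of Section \ref{preliminaries}, there is a faithful normal conditional expectation $\rE_A:qM^\omega q\to A$. Together with (i), this shows that $A$ is a subalgebra with expectation of $q(B^\omega\rtimes\Gamma)q$.

Suppose that $A\not\preceq_{B^\omega\rtimes\Gamma}B^\omega$. Theorem \ref{intertwining}, with $a=q\lambda_h$ and $b=q\lambda_g$, provides a net of unitaries $(u_i)_{i\in I}$ in $A$ such that $(u_i)_{g,h}\to0$ $\sigma$-strongly for all $g,h$. The maps $\Psi_{u_i}$ are contractive, since $\Psi_{u_i}(1)=\rE_\omega(q)$. Choose a cofinal ultrafilter $\mathcal U$ on $I$ and put
$$\Psi=\lim_{i\to\mathcal U}\Psi_{u_i}:Q\to pQp.$$
This is an equivariant $N$-bimodular cp map. By \eqref{formulas} and normality of $\rE_\omega$, the diagonal entries of $\Psi(P_g)$ vanish. So $\Psi(P_g)=0$ for all $g$.

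It remains to check normality on $M$. We have $\Psi|_M=\rE_\omega\circ\Phi$, where $\Phi:M\to qM^\omega q$ is the positive map $\Phi(x)=\lim_{i\to\mathcal U}u_i^*xu_i$. Choose a faithful normal tracial state $\tau$ on $A$. The faithful normal state $\psi=\tau\circ\rE_A$ is invariant under conjugation by the $u_i$, so $\psi(\Phi(x))=\psi(qxq)$. If a net $(x_j)$ in $M_+$ decreases to $0$, then $\psi(\Phi(x_j))\to0$, and faithfulness of $\psi$ shows that $\Phi(x_j)$ decreases to $0$. Thus $\Phi$ is normal, and so is $\Psi|_M$.

Theorem \ref{vanishing} now gives $\Psi=0$. This contradicts $\Psi(1)=\rE_\omega(q)\neq0$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

The usual proof that $\rL^\infty(X)$ is maximal abelian in the crossed product also gives the following.

\begin{lem}\label{free}
Let a countable group $\Gamma$ act on a standard probability space $(X,\mu)$ in a nonsingular and essentially free way, and put $B=\rL^\infty(X)$. Then $B'\cap(B^\omega\rtimes\Gamma)=B^\omega$.
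\end{lem}

\begin{proof}
The algebra $B^\omega$ is abelian, which gives one inclusion. Conversely, let $Y\in B^\omega\rtimes\Gamma$ commute with $B$. Fix $g\neq e$ and put $a=\rE_{B^\omega}(Y\lambda_g^*)$. For $b\in B$, we have $ba=a\sigma_g(b)$, that is, $(b-\sigma_g(b))a=0$. By essential freeness, the support projections of the elements $b-\sigma_g(b)$ have supremum $1$ in $B$, and hence in $B^\omega$. So $a=0$. Since an element of a crossed product is determined by its Fourier coefficients, $Y\in B^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $B=\rL^\infty(X)$ and $M=B\rtimes\Gamma$. If $\mu$ has an atom, then $M$ is a type ${\rm I}$ factor and is full. Otherwise $M$ is a nonamenable factor, as recalled in Section \ref{preliminaries}. Theorem \ref{thmA}(i) with $N=M$ and Lemma \ref{free} give
$$M'\cap M^\omega=M'\cap(B^\omega\rtimes\Gamma)=(B^\omega)^\Gamma.$$
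The right-hand side equals $\C1$ by strong ergodicity, so $M$ is full.
\end{proof}

\end{document}
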